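\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\prob}{\mathbf{Prob}}

\begin{document}

\title[A concentration theorem for additive functions]{A short proof of a concentration theorem\\ for additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koukoulopoulos's estimates for the concentration of an additive function whose prime values are small and well spaced, with all of their uniformity and under a weaker spacing hypothesis. They contain the conjecture of Erd\H os and K\'atai on $\sum_{p|n}(\log p)^{-c}$.
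\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f:\mathbb N\to\mathbb R$ be \emph{additive}, so that $f(mn)=f(m)+f(n)$ for coprime $m$ and $n$. Its values can be studied through a probabilistic model. For $y\ge2$, let $N=N_y$ be the random integer with no prime factor above $y$ which takes each such value $n$ with probability
\[
\prob(N=n)=\frac1n\prod_{p\le y}\Big(1-\frac1p\Big).
\]
The exponents of the primes $p\le y$ in $N$ are independent, and that of $p$ equals $\nu$ with probability $(1-1/p)p^{-\nu}$. We set
\[
\cF_y(u)=\prob(f(N)\le u).
\]
By the Erd\H os--Wintner theorem \cite{ew}, $f$ has a limiting distribution $F$ on the integers precisely when the series $\sum_{|f(p)|\le1}f(p)/p$ and $\sum_p\min\{1,f(p)^2\}/p$ converge. In that case $F$ is also the weak limit of $\cF_y$ as $y\to\infty$; see \cite[Chapter III.4]{ten}.

We are interested in the concentration of these distributions, which is measured by
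\[
Q_G(\epsilon)=\sup_{u\in\mathbb R}\{G(u+\epsilon)-G(u)\}.
\]
Concentration bounds for arbitrary additive functions were given by Hal\'asz \cite{hal} and Ruzsa \cite{ruz}, but much more can be said when $f(p)$ tends to zero quickly and regularly. Extending work of Erd\H os \cite{erd}, Erd\H os and K\'atai \cite{ek} obtained $Q_F(\epsilon)\asymp1/\log(1/\epsilon)$ for a class of functions with polynomial decay. For $f(p)=(\log p)^{-c}$ with $c>1$, they conjectured that $Q_F(\epsilon)\asymp_c\epsilon^{1/c}$ and proved this up to a factor $(\log\log(1/\epsilon))^2$. La Bret\`eche and Tenenbaum \cite{bt} settled the case of large $c$ by means of functions of bounded mean oscillation, and Koukoulopoulos then settled the whole conjecture.

\begin{theorem}[{Koukoulopoulos \cite[Theorem 1.3]{kou}}]\label{ekc}
If $c\ge1$ and $f$ is additive with $f(p)=(\log p)^{-c}$ for every prime $p$, then
\[
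\epsilon^{1/c}\ll Q_F(\epsilon)\ll\min\Big\{\frac c{c-1},\log\frac1\epsilon\Big\}\epsilon^{1/c}
\qquad(0<\epsilon\le1/2),
\]
with absolute implied constants.
\end{theorem}

This is a special case of the main theorem of his paper. Here and below, for a function $g$ that tends to zero, $K(\epsilon)$ is the least prime $p$ with $g(p)\le\epsilon$.

\begin{theorem}[{Koukoulopoulos \cite[Theorem 1.5]{kou}}]\label{kou}
Let $f$ be additive, $c\in[1,2]$ and $A\ge1$. Let $\cP$ be a set of primes with $\sum_{p\notin\cP}1/p\ll1$ on which $|f(p)|\ll(\log p)^{-c}$, and put
\[
g(t)=(\log t)^{-c}\sup_{p\in\cP,\ p\ge t}|f(p)|(\log p)^c\qquad(t\ge2).
\]
Suppose that any two primes $p_1<p_2$ of $\cP$ satisfy
\begin{equation}\label{old-spacing}
|f(p_2)-f(p_1)|\gg\min\Big\{\frac{g(p_2)(p_2-p_1)}{p_2\log p_2},\,g(p_2^A)\Big\}.
\end{equation}
If $0<\epsilon\le1/2$ and $y\ge K(\epsilon)$, then
\[
\frac1{\log K(\epsilon)}\ll Q_{\cF_y}(\epsilon)\ll_A\frac{\min\{1/(c-1),\log(1/\epsilon)\}}{\log K(\epsilon)},
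\]
where the constants may also depend on those implied in the hypotheses.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{kou}. It costs nothing to work with the following somewhat stronger statement.

\begin{theorem}\label{main}
Let $f$ be additive, $\cP$ a set of primes, $c\in[1,2]$ and $A,B\ge1$. Let $g:[2,\infty)\to[0,\infty)$ be any function for which $g(t)(\log t)^c$ is non-increasing. Suppose that
\begin{equation}\label{size}
\sum_{p\notin\cP}\frac1p\le B,\qquad |f(p)|\le g(p)\quad(p\in\cP),
\end{equation}
and that any two primes $p_1<p_2$ of $\cP$ satisfy
\begin{equation}\label{spacing}
|f(p_2)-f(p_1)|\ge\frac{g(p_2^A)(p_2-p_1)}{Bp_2\log p_2}.
\end{equation}
If $\epsilon>0$ and $y\ge K=K(\epsilon)$, then
\[
\frac1{\log K}\ll_B Q_{\cF_y}(\epsilon)\ll_{A,B}\frac{\min\{1/(c-1),\log\log(3K)\}}{\log K}.
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{kou}]
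By its definition, the function $g$ of Theorem \ref{kou} has the required monotonicity and majorizes $|f|$ on $\cP$. Since $g(p_2)\ge g(p_2^A)$ and $p_2-p_1\le p_2\log p_2$, condition \eqref{old-spacing} implies \eqref{spacing}. Lastly, $g(t)\ll1/\log t$, so Bertrand's postulate gives $\log K\ll1/\epsilon$. Hence $\log\log(3K)\ll\log(1/\epsilon)$ for $\epsilon\le1/2$.
\end{proof}

Theorem \ref{ekc} is derived from Theorem \ref{main} in Section \ref{sec-ekc}. The two bounds of Theorem \ref{main} are proved in Sections \ref{sec-lower} and \ref{sec-upper}. The lower one is a standard first moment computation, for which we claim no novelty; it replaces the appeal to \cite[Theorem 1.2]{bt} made in \cite{kou}.

\subsection*{The idea of the proof}
Group the primes into blocks according to $\log p\asymp2^j$. Mark one block, and look at the run of blocks around the mark in which $N$ has no prime factor. By Mertens's theorem, this gap stretches from block $i$ to block $j$ with probability $O(2^{i-j})$. Now freeze all of $N$ except for one prime at each end of the gap. For $f(N)$ to land in a given short interval, the smaller prime must bring it roughly into position and the larger one must make the fine adjustment. A single estimate for a single block (Lemma \ref{block}) bounds the cost of both events, and it remains to sum geometric series.

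The use of two prime factors on either side of a threshold, and the saving that comes from the smallness of $f$ at the larger one, are taken from \cite{kou}, which in turn builds on \cite{erd,ek}. There the two primes are extracted in successive stages and play different roles. The larger is located among the level sets of $g$, while the smaller is summed over a long range. This calls for an inverse function of $g$, an implicitly defined threshold, and an intermediate result \cite[Lemma 4.1]{kou} whose two-case hypothesis on prime sums has to be verified first in short and then in long ranges. Classifying $N$ by its gap, on a grid that does not depend on $g$, makes all of these unnecessary. Square factors and primes outside $\cP$ need no separate treatment either, and the Prime Number Theorem is not used. If one does not ask for uniformity in $c>1$, then even the threshold and the second prime can be dropped; see Remark \ref{one-prime}.

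\subsection*{Notation}
The letter $p$ is reserved for primes, and $p\,\|\,n$ means that $p\mid n$ and $p^2\nmid n$. We read $1/(c-1)$ as $\infty$ when $c=1$. The facts about primes that we use are Bertrand's postulate, Mertens's estimate $\sum_{p\le x}1/p=\log\log x+O(1)$, and the Brun--Titchmarsh inequality \cite[Chapter I.4]{ten}, by which an interval of length $h\ge2$ contains $O(h/\log h)$ primes. We need the latter in the familiar form
\begin{equation}\label{BT}
\sum_{(1-\lambda)x\le p\le x}\frac1p\ll\frac{\lambda}{\log x}+\frac1{\sqrt x}
\qquad(x\ge2,\ 0\le\lambda\le1/2),
\end{equation}
which follows from it when $\lambda x\ge2\sqrt x$ and is trivial otherwise.

\section{The Erd\H os--K\'atai conjecture}\label{sec-ekc}

\begin{proof}[Proof of Theorem \ref{ekc}]
Let $g(t)=(\log t)^{-c}$. As $-g'(t)=cg(t)/(t\log t)$ is decreasing, we have
\[
f(p_1)-f(p_2)\ge\frac{g(p_2)(p_2-p_1)}{p_2\log p_2}\qquad(p_1<p_2).
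\]
So Theorem \ref{main} applies to the set of all primes, with $A=B=1$ and with $c'=\min\{c,2\}$ as the exponent. Here $1/(c'-1)\le c/(c-1)$, and $\epsilon^{-1/c}\le\log K\le2\epsilon^{-1/c}$ by Bertrand's postulate. This gives the asserted bounds for $Q_{\cF_y}(\epsilon)$ whenever $y\ge K$.

If two distribution functions $G$ and $H$ are at L\'evy distance less than $d\le\epsilon/2$, then $Q_G(\epsilon)\le Q_H(\epsilon+2d)+2d\le2Q_H(\epsilon)+2d$. Both bounds therefore pass to the weak limit $F$ at the cost of a factor $2$.
\end{proof}

\section{The lower bound in Theorem \ref{main}}\label{sec-lower}

\begin{proof}[Proof of the lower bound]
Let $\cR=\cP\cap(K,y]$, and let $E$ be the event that $N$ is square-free and has all its prime factors in $\cR$. By \eqref{size} and Mertens's estimate,
\[
\prob(E)=\prod_{p\le y,\ p\notin\cR}\Big(1-\frac1p\Big)\prod_{p\in\cR}\Big(1-\frac1{p^2}\Big)\gg_B\frac1{\log K}.
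\]
Given $E$, a prime $p\in\cR$ divides $N$ with probability $1/(p+1)$. It also satisfies $|f(p)|\le g(p)\le\epsilon\log K/\log p$. Thus
\[
\mathbf E\big(|f(N)|\ \big|\ E\big)\le\epsilon\sum_{p>K}\frac{\log K}{p\log p}\le C\epsilon
\]
for an absolute constant $C$. Markov's inequality yields $\prob(|f(N)|\le2C\epsilon)\ge\prob(E)/2$, and we conclude by covering $[-2C\epsilon,2C\epsilon]$ with $O(1)$ intervals $(u,u+\epsilon]$.
\end{proof}

\section{The upper bound in Theorem \ref{main}}\label{sec-upper}

In this section the hypotheses of Theorem \ref{main} are in force, and implied constants depend only on $A$ and $B$ unless otherwise indicated. The spacing condition enters through the following lemma alone.

\begin{lemma}\label{block}
Let $2\le t\le w$ with $g(w)>0$, and put $\theta=(\log t/\log w)^c$. For every interval $I$ of length at most $3g(w)$,
\[
\sum_{\substack{p\in\cP\cap[t,t^2)\\ f(p)\in I}}\frac1p\ll\theta+\frac1{\sqrt t}.
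\]
\end{lemma}

\begin{proof}
The sum is $O(1)$ by Mertens's estimate, so we may assume that $w\ge t^{2A}$. For $p<t^2$ we then have $g(p^A)\ge g(w)(\log w/\log p^A)^c\ge g(w)/(4A^2\theta)$. By \eqref{spacing}, any two primes $p_1<p_2$ in the sum satisfy
\[
\frac{p_2-p_1}{p_2}\le L\,\frac{|f(p_2)-f(p_1)|}{3g(w)},\qquad\text{where}\quad L=24A^2B\,\theta\log t.
\]
Cut $I$ into $R=\lceil2L\rceil$ equal pieces. The primes with $f(p)$ in a given piece, if there are any, lie in $[(1-L/R)x,x]$, where $x\ge t$ is the largest of them. By \eqref{BT}, the whole sum is
\[
\ll\frac L{\log t}+\frac R{\sqrt t}\ll\theta+\frac{1+\theta\log t}{\sqrt t}\ll\theta+\frac1{\sqrt t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $t_j=2^{2^j}$. Since $Q_{\cF_y}(\epsilon)\le1$, we may assume that $K\ge t_{11}$. Define integers $J\ge10$ and $k$ by
\[
t_{J+1}\le K<t_{J+2},\qquad 2J\le2^k<4J.
\]
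Then $2^J\asymp\log K$ and $k\le J/2$. Moreover $g(t_J)>\epsilon$, because there is a prime in $(t_J,K)$. Our blocks are
\[
\cB_j=\cP\cap[t_j,t_{j+1})\quad(0<j<J),\qquad\cB_0=\cB_J=\{1\}.
\]
If $0\le i\le j\le J$ and $I$ is an interval of length at most $3g(t_j)$, then
\begin{equation}\label{one}
\sum_{a\in\cB_i,\ f(a)\in I}\frac1a\ll2^{c(i-j)}+t_i^{-1/2}.
\end{equation}
Indeed, this is Lemma \ref{block} when $0<i<J$, and the right side is $\gg1$ when $i\in\{0,J\}$.

Now let $0\le i\le k<j\le J$, let $I$ be an interval of length $\epsilon$, and consider the pairs $(a,b)\in\cB_i\times\cB_j$ with $f(a)+f(b)\in I$. As $|f(b)|\le g(t_j)$, the value $f(a)$ is confined to a fixed interval of length $\epsilon+2g(t_j)\le3g(t_j)$. Once $a$ is chosen, $f(b)$ is confined to an interval of length $\epsilon\le g(t_J)$. We apply \eqref{one} to each of them. Since $t_j^{-1/2}\le t_k^{-1}\le2^{-2J}\le2^{c(j-J)}$, the outcome is
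\begin{equation}\label{two}
\sum_{\substack{a\in\cB_i,\ b\in\cB_j\\ f(a)+f(b)\in I}}\frac1{ab}
\ll\big(2^{c(i-j)}+t_i^{-1/2}\big)\,2^{c(j-J)}.
\end{equation}

Say that an integer $n$ \emph{occupies} the index $\ell$ if $\ell\in\{0,J\}$ or if $p\,\|\,n$ for some $p\in\cB_\ell$. For $i<j$, let $\cM_{i,j}$ be the set of integers that occupy no index strictly between $i$ and $j$. By independence, \eqref{size} and Mertens's estimate,
\begin{equation}\label{gap}
\prob(N\in\cM_{i,j})=\prod_{p\in\cP\cap[t_{i+1},t_j)}\Big(1-\frac1p+\frac1{p^2}\Big)\ll2^{i-j}.
\end{equation}

Given $n$, let $i$ be the last index $\le k$ and $j$ the first index $>k$ that it occupies. Then $n=abm$ with pairwise coprime factors $a\in\cB_i$, $b\in\cB_j$ and $m\in\cM_{i,j}$. We have $f(n)=f(a)+f(b)+f(m)$ and $\prob(N=n)=\prob(N=m)/(ab)$. So, for $I=(u,u+\epsilon]$, estimates \eqref{two} and \eqref{gap} give
\begin{align*}
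\prob(f(N)\in I)
&\le\sum_{0\le i\le k<j\le J}\ \sum_{m\in\cM_{i,j}}\prob(N=m)
\sum_{\substack{a\in\cB_i,\ b\in\cB_j\\ f(a)+f(b)\in I-f(m)}}\frac1{ab}\\
&\ll\sum_{0\le i\le k<j\le J}2^{i-j}\big(2^{c(i-J)}+t_i^{-1/2}\,2^{c(j-J)}\big).
\end{align*}
The sums $\sum_{i\le k<j}2^{i-j}$ and $\sum_{i\ge0}2^it_i^{-1/2}$ are bounded. Writing $r=J-j$, we obtain
\[
2^JQ_{\cF_y}(\epsilon)\ll2^k\,2^{-(c-1)(J-k)}+S,\qquad\text{where}\quad S=\sum_{0\le r<J-k}2^{-(c-1)r}.
\]
The first term on the right is at most $8S$, because $2^k\le8(J-k)$. Finally, $S\ll\min\{1/(c-1),J\}$ and $2^J\asymp\log K$, which proves the theorem.
\end{proof}

\begin{rk}\label{one-prime}
For fixed $c>1$, which is the setting of the Erd\H os--K\'atai conjecture, it is enough to remove one prime from $n$. Put $\theta_j=\max\{2^{c(j-J)},t_j^{-1/2}\}$, and among the indices occupied by $n$ choose $j$ with $\theta_j$ least. Then $n=bm$, where $b\in\cB_j$, $(b,m)=1$, and $m$ occupies no $\ell$ with $\theta_\ell<\theta_j$. These indices $\ell$ are consecutive, and their number $h$ satisfies $2^{J-h}\ll\theta_j^{-1/c}\log(2/\theta_j)$. By \eqref{gap} the sum of $\prob(N=m)$ over such $m$ is $O(2^{-h})$, and by \eqref{one} the sum of $1/b$ for each $m$ is $O(\theta_j)$. Therefore
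\[
Q_{\cF_y}(\epsilon)\ll2^{-J}\sum_{j=0}^J\theta_j^{1-1/c}\log(2/\theta_j)\ll_c\frac1{\log K}.
\]
This argument makes no use of the hypothesis $|f(p)|\le g(p)$.
\end{rk}

\end{document}
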